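\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\ue}{\underline e}
\newcommand{\uy}{\underline y}
\newcommand{\uz}{\underline z}
\newcommand{\uc}{\underline c}
\newcommand{\ut}{\underline t}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\con}{\,\Vert\,}

\title{A Direct Proof that Constrained Superposition Computes Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Covers, or uniform quantifier-free interpolants, take the place of quantifier
elimination in the verification of database driven systems. Calvanese,
Ghilardi, Gianola, Montali and Rivkin showed that a constrained Superposition
Calculus computes them for uninterpreted functions. Their argument goes through
Robinson diagrams and the refutational completeness of ordinary superposition.

In this paper we prove the same theorem, for the same algorithm, from first
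principles. A saturated set tells us how to add to a model of the output at
most one element per quantified variable, and how to fill in the function
tables. A single induction checks that the resulting structure satisfies the
input.

We also derive the termination of the algorithm from one inequality on the
depth of terms.
\end{abstract}

\section{Introduction}

A symbolic model checker that computes preimages exactly has to get rid of
existential quantifiers at every step. The theory of equality with
uninterpreted functions (EUF) does not eliminate quantifiers. Gulwani and
Musuvathi~\cite{GM} therefore proposed to replace an existential formula by its
strongest quantifier-free consequence, which they called its \emph{cover}.

Calvanese, Ghilardi, Gianola, Montali and Rivkin~\cite{CGGMR} related covers to
model completions and applied them to database driven verification
(see~\cite{CADE,JAR} for the conference and journal versions; our comparisons
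refer to the text of~\cite{CGGMR}). Their main theorem says that covers in EUF
are computed by saturation in a \emph{Constrained Superposition Calculus}. The
point to be proved is that every model $\cM$ of the output extends to a model
of the input. To this end they adjoin the diagram of $\cM$ to the saturated
set, extend the term ordering to the names of the elements, and saturate a
second time in the ordinary calculus. They lift the new inferences to
constrained ones, commute demodulation with normalization by the diagram, and
obtain the extension from the refutational completeness of
superposition~\cite{BG}. We know of no other proof for this calculus.

Covers in EUF can also be reached by other routes. Their existence amounts to
the existence of a model completion of the empty theory, which is due to
Winkler~\cite{Win}; further proofs are in~\cite{Jer,KR}. Ghilardi, Gianola and
Kapur~\cite{GGK} designed two simpler algorithms and verified them by a
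combination of rewriting and model theory. Sofronie-Stokkermans~\cite{SS}
builds on such algorithms to treat theory extensions. These results do not
establish that the ordered inferences of~\cite{CGGMR} suffice.

In this paper we prove that they do by \emph{writing the extension down}
(Theorem~\ref{thm:main} in Section~\ref{sec:SC} below). Its new elements are
some of the quantified variables, and its new function values are read from the
saturated set. No diagram, rewrite system, confluence argument or completeness
theorem is involved. We also shorten the termination proof
(Proposition~\ref{prop:term}): one inequality replaces the hierarchy of degrees
and the mutual induction of~\cite{CGGMR}. Section~\ref{sec:covers} contains the
one elementary fact about covers that we need, together with a brief proof of
their connection with model completions.

Several ideas are borrowed. The calculus, its strategy and the use of
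extensions come from~\cite{CGGMR}, as does the idea of counting the variables
defined under a constraint. Choosing some equations to define a model and then
refuting a least counterexample is the method of Bachmair and
Ganzinger~\cite{BG}. Extending a structure by filling in function tables from
flat literals is familiar from the work on the empty theory cited above. Our
observation is that on flat literals the chosen equations can serve directly as
entries of a function table over $\cM$. This leaves only a few lines of the
general completeness argument, and makes the reduction to it unnecessary.

\section{Preliminaries}

We work in first-order logic with equality. Signatures may be multi-sorted;
sorts are nonempty and all expressions are well-sorted. Tuples are underlined.
A formula is \emph{primitive} if it has the form $\exists\ue\,\phi(\ue,\uy)$
with $\phi$ a conjunction of literals. If $\cN$ is an extension of a structure
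$\cM$, a quantifier-free formula evaluated at elements of $\cM$ has the same
truth value in both.

Syntactic identity is written $\equiv$, and the two sides of an equation or
disequation are unordered. We write $s_{|p}$ for the subterm of $s$ at position
$p$, and $s[r]_p$ for the result of putting $r$ in its place. The depth of $s$
is $d(s)$; constants and variables have depth $0$. A \emph{reduction ordering}
on ground terms is a well-founded strict order such that $l>r$ implies
$s[l]_p>s[r]_p$. If it is total, every term is greater than its proper
subterms, since $s_{|p}>s$ would start an infinite descent $s>s[s]_p>\cdots$.

\section{Covers, Extensions and Model Completions}\label{sec:covers}

Let $T$ be a theory. A \emph{residue} of $\exists\ue\,\phi(\ue,\uy)$ is a
quantifier-free formula $\theta(\uy,\uz)$, not containing the $\ue$, such that
$T\models\phi\to\theta$. A \emph{$T$-cover} is a residue $\psi(\uy)$ that
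entails every residue modulo $T$. We need only the easy half of the semantic
characterization of covers in~\cite{CGGMR}.

\begin{lemma}\label{lem:ext}
Let $\psi(\uy)$ be a residue of $\exists\ue\,\phi(\ue,\uy)$. Suppose that,
whenever a model of $T$ satisfies $\psi$ at a tuple, some extension of it is a
model of $T$ satisfying $\exists\ue\,\phi$ at that tuple. Then $\psi$ is a
$T$-cover.
\end{lemma}

\begin{proof}
A residue holds at that tuple in the extension, for all values of $\uz$. Being
quantifier-free, it also holds in the original model. \qed
\end{proof}

A \emph{model completion} of a universal theory $T$ is a theory
$T^*\supseteq T$ in the same signature such that $T^*$ eliminates quantifiers
and every $T$-satisfiable conjunction of literals is $T^*$-satisfiable. The
next result explains why covers can stand in for quantifier elimination; the
proofs in Section~\ref{sec:SC} do not use it. It is obtained in~\cite{CGGMR}
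through diagrams and transfinite chains, but Henkin's witnessing
constants~\cite{Hen} are enough.

\begin{proposition}\label{prop:mc}
A universal theory $T$ has a model completion iff every primitive formula has a
$T$-cover. In that case a model completion is obtained by adding to $T$ the
axioms $\forall\uy\,(\psi(\uy)\to\exists\ue\,\phi(\ue,\uy))$, where $\psi$ is a
$T$-cover of the primitive formula $\exists\ue\,\phi$.
\end{proposition}

\begin{proof}
A model completion $T^*$ proves the same quantifier-free formulae as $T$, so a
quantifier-free $T^*$-equivalent of $\exists\ue\,\phi$ is a $T$-cover.

Conversely, the added axioms make each primitive formula equivalent to its
cover, which gives quantifier elimination. Let $\chi$ be a $T$-satisfiable
conjunction of literals. Turn its variables into constants and add a constant
of each sort. In $\omega$ stages introduce, for each added axiom and each tuple
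$\ut$ of ground terms available so far, new constants $\uc$ and the sentence
$H:=\psi(\ut)\to\phi(\uc,\ut)$.

If a ground formula $\theta$ without the $\uc$ is $T$-satisfiable, so is
$\theta\wedge H$. Otherwise, modulo $T$, $\theta$ entails $\psi(\ut)$, and
$\uy=\ut\to\neg\theta$ is a residue (reading the added constants as variables).
Then $\psi(\ut)$ entails $\neg\theta$, so $\theta$ is unsatisfiable. Taking the
sentences $H$ in order of introduction and using compactness, we get a model of
$T$, $\chi$ and all the $H$. The values of the ground terms form a substructure
satisfying $T$, $\chi$ and the added axioms. \qed
\end{proof}

\section{Covers via Saturated Sets}\label{sec:SC}

From now on $T$ is empty and the signature consists of function symbols of
arbitrary arities, as in~\cite[Section~5]{CGGMR}. We first recall the algorithm
given there. Fix a primitive formula $\exists\ue\,\phi(\ue,\uy)$ with
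$\ue=e_1,\dots,e_n$. Both $\ue$ and $\uy$ are treated as free constants, but we
keep the word \emph{variable} for the members of $\ue$.

An expression is \emph{$\ue$-free} if it contains no variable. We call a term
\emph{simple} if it is $\ue$-free or a variable. We call it \emph{compound} if
it is $f(a_1,\dots,a_k)$, where the $a_i$ are simple and at least one is a
variable. A literal is \emph{flat} if both its sides are simple, or if it
equates a compound term with a simple one. Naming subterms by further
quantified variables, we may suppose that the literals of $\phi$ are flat.

The algorithm uses any total reduction ordering on ground terms such that
\[
 \text{compound terms}\;>\;\text{variables}\;>\;\ue\text{-free terms}.
\]
Thus the smaller side of a flat literal is simple, and the larger side is
$\ue$-free only if the whole literal is.

For terms $t,u$ that are simple or compound, the set of equations $E(t,u)$ is
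\begin{itemize}
\item $\emptyset$, if $t\equiv u$;
\item $\{t=u\}$, if $t$ and $u$ are distinct and $\ue$-free;
\item $\bigcup_i E(a_i,b_i)$, if $t\equiv f(a_1,\dots,a_k)$ and
 $u\equiv f(b_1,\dots,b_k)$ are compound and all the $E(a_i,b_i)$ are defined.
\end{itemize}
In every other case it is undefined. When defined, $E(t,u)$ entails $t=u$.

A \emph{constrained literal} $L\con C$ consists of a literal $L$ (possibly
$\bot$) and a finite set $C$ of $\ue$-free equations. It stands for
$\bigwedge C\to L$. The rules are the following, where $\bowtie$ is $=$ for
Superposition Right and $\neq$ for Superposition Left.
\[
\begin{array}{l@{\quad}c@{\quad}l}
\textbf{Superposition} &
\dfrac{l=r\con C\qquad s\bowtie t\con D}
      {s[r]_p\bowtie t\con C\cup D\cup E(s_{|p},l)} &
l>r,\ s>t\\[16pt]
\textbf{Reflexion} &
\dfrac{t\neq u\con C}{\bot\con C\cup E(t,u)} & \\[16pt]
\textbf{Demodulation} &
\dfrac{L\con C\qquad e=r\con D}{L[r]_p\con C} &
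L_{|p}\equiv e,\ D\subseteq C
\end{array}
\]

\begin{remark}
Superposition and Reflexion are \emph{inferences}. They require that $E$ be
defined and that no premise be $\ue$-free, and they add their conclusion to the
current set. Demodulation adds its conclusion and erases its first premise. Its
second premise must be a \emph{definition}, by which we mean $e=r\con D$ with
$e$ a variable and $r$ an $\ue$-free term.
\end{remark}

\begin{remark}\label{rem:prio}
Definitions of the same variable are partially ordered by
\[
 (e=r\con D)\prec(e=r'\con D')\quad\text{iff}\quad
 D\subsetneq D',\ \text{ or }\ D=D'\text{ and }r<r'.
\]
A definition may be demodulated only by a $\prec$-smaller one. Demodulations
between two definitions have top priority, the other Demodulations come next,
and inferences come last.
\end{remark}

\begin{remark}\label{rem:alg}
An inference from a set $S$ is \emph{redundant} if zero or more Demodulations
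with second premises in $S$ turn its conclusion into a member of $S$. The set
is \emph{saturated} if all inferences from it are redundant. The algorithm
starts from the literals of $\phi$, with empty constraints, and applies rules
until the set is saturated. The choice of inferences is free, provided that it
does not settle for ever on redundant ones. The output is the conjunction of
the $\ue$-free members of the final set.
\end{remark}

The next lemma describes what a rule can do to a literal.

\begin{lemma}\label{lem:flat}
All derived literals other than $\bot$ are flat. Each side of a conclusion is
either a side of a premise or a term $s[r]_p$, where $s$ is a compound side of
one premise, $s_{|p}$ is a variable $e$, and the other premise is $e=r\con D$
with $r$ simple.
\end{lemma}

\begin{proof}
Suppose that the premises are flat. In a Superposition, $r$ is simple and $l$
is not $\ue$-free. Since $E(s_{|p},l)$ is defined, $s_{|p}$ is not $\ue$-free
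either. Hence $p$ is the root, or else $s$ is compound and $s_{|p}\equiv l$ is
a variable. So Superposition, like Demodulation, puts the simple term $r$ in
place of a whole side or of a variable argument. This preserves flatness. \qed
\end{proof}

We turn to termination. The reason behind it is that a variable is never
replaced by a term built on top of one of its own definitions.

\begin{proposition}\label{prop:term}
Let $h$ be the greatest depth of a term in $\phi$. The algorithm produces only
terms of depth at most $h+n$, and it terminates.
\end{proposition}

\begin{proof}
A definition is erased only by a $\prec$-smaller one, which stays. Hence:
\begin{itemize}
\item[$(*)$] once a definition $\delta$ has appeared, the current set always
 contains some $\delta'\preceq\delta$.
\end{itemize}
Let $V(s,C)$ be the set of variables $e$ for which a definition $e=u\con B$ has
appeared so far with $u$ a \emph{proper subterm} of $s$ and $B\subseteq C$.
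This set can only grow with time and with $C$. We claim that, for every side
$s$ of every derived $L\con C$,
\begin{equation}\label{eq:depth}
 d(s)\;\leq\;h+|V(s,C)|.
\end{equation}
This holds initially. The constraint $C'$ of a conclusion includes those of its
premises, so we only have to check a new side $s'\equiv s[r]_p$ as in
Lemma~\ref{lem:flat}. Let $C$ be the constraint of the premise containing $s$,
and let $e=r\con D$ be the other premise. The $\ue$-free subterms of $s$
survive in $s'$, so $V(s,C)\subseteq V(s',C')$. This settles the case
$d(s')=d(s)$. In the remaining case $r$ is $\ue$-free, $d(s')=d(r)+1$, and
\[
 V(r,D)\cup\{e\}\;\subseteq\;V(s',C').
\]
By~\eqref{eq:depth} for $r$, it suffices to see that $e\notin V(r,D)$.
Otherwise some $e=u\con B$ with $u<r$ and $B\subseteq D$ has appeared, and it
is $\prec$-smaller than $e=r\con D$. By $(*)$, a Demodulation erasing
$e=r\con D$ is then available, and it has priority over the present step. This
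proves~\eqref{eq:depth}.

No rule introduces new symbols, and constraints equate subterms of sides. Hence
only finitely many constrained literals can appear.

Each Demodulation lowers the number of occurrences of variables. An infinite
run would thus contain infinitely many inferences, applied to sets
$S_0,S_1,\dots$ that admit no Demodulation. By $(*)$, an erased literal can be
erased again whenever it returns, so it lies in no later $S_i$. Therefore the
$S_i$ are eventually constant. But if $S_{i+1}=S_i$, no member of $S_i$ was
erased in between, so the conclusion of the inference was just demodulated into
a member of $S_i$. From some point on all inferences would be redundant,
contrary to Remark~\ref{rem:alg}. \qed
\end{proof}

We can now prove the main theorem of~\cite{CGGMR}. The proof uses neither
Proposition~\ref{prop:term} nor the priorities of Remark~\ref{rem:prio}.

\begin{theorem}\label{thm:main}
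Let $S$ be any saturated set derived from the literals of $\phi$, and let
$\psi(\uy)$ be the conjunction of its $\ue$-free members. Then $\psi$ is a
cover of $\exists\ue\,\phi(\ue,\uy)$. Moreover, every model of $\psi$ has an
extension by at most $n$ elements that satisfies $\exists\ue\,\phi$.
\end{theorem}

\begin{proof}
Every conclusion follows from its premises, and a premise erased by
Demodulation follows from the conclusion and the other premise. So $S$ is
equivalent to $\phi$, and $\psi$ is a residue. By Lemma~\ref{lem:ext}, it
remains to extend a given model $\cM$ of $\psi$, in which the $\uy$ are
interpreted, to a model $\cN$ of $S$.

Call $L$ \emph{active} if $L\con C\in S$ for some $C$ true in $\cM$. We must
make all active literals true. The $\ue$-free ones are true already, because
$\cM\models\psi$. In particular $\bot$ is not active.

\smallskip\noindent\emph{The elements.}
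Go through the variables in increasing order. If there is an active equation
$e=r$ with $e>r$, \emph{choose} one and give $e$ the value of $r$; this value
is known, as $r$ is $\ue$-free or a smaller variable. Otherwise call $e$
\emph{fresh}, and add it to $\cM$ as a new element denoting itself. By
construction:
\begin{itemize}
\item[(a)] the value of a simple term $t$ lies in $\cM$ or is a fresh variable
 $\leq t$.
\end{itemize}

\noindent\emph{The functions.}
A compound term $f(a_1,\dots,a_k)$ whose variables are all fresh points to the
cell $(a_1^{\cN},\dots,a_k^{\cN})$ of the table of $f$. This cell is new, since
one of its coordinates is outside $\cM$. For each new cell, if there is an
active equation $l=r$ with $l$ pointing to it, \emph{choose} one and enter the
value of the simple term $r$. Fill the other new cells arbitrarily. This
defines an extension $\cN$ of $\cM$ in which all chosen equations hold. Two
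terms pointing to the same cell have, in each argument place, either the same
variable or $\ue$-free terms that are equal in $\cM$. Hence:
\begin{itemize}
\item[(b)] if $s$ and $l$ point to the same cell, $E(s,l)$ is defined and true
 in $\cM$.
\end{itemize}

\noindent\emph{The verification.}
Suppose that some active literal $s\bowtie t$, with $s\geq t$, is false in
$\cN$, and take one with $s$ least. It is not $\ue$-free, so neither is $s$.
Also $s>t$, for otherwise the literal is $s\neq s$ and Reflexion makes $\bot$
active. There is a chosen equation $l=r$ and a position $p$ such that
$E(s_{|p},l)$ is defined and true in $\cM$:
\begin{itemize}
\item If $s$ contains a variable that is not fresh, take the equation chosen
 for that variable.
\item If $s$ is compound and its variables are all fresh, our literal is an
 equation by flatness. So an equation was chosen for the cell of $s$, and (b)
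 applies at the root.
\item The remaining case, that $s$ is a fresh variable, cannot occur: $s=t$ is
 not active by freshness, and $s\neq t$ is true by (a).
\end{itemize}
Superposition therefore yields $s[r]_p\bowtie t\con C$ with $C$ true in $\cM$.
The literal $s[r]_p\bowtie t$ is false, because $s_{|p}=l=r$ holds in $\cN$,
and both its sides are smaller than $s$.

By saturation, some Demodulations turn this conclusion into a member of $S$.
Each equation $e=u$ that they use is active, since its constraint is included
in $C$. Its larger side $e$ occurs in $s[r]_p\bowtie t$, so $e<s$, and $e=u$ is
true by the minimality of $s$. Thus the Demodulations keep the literal false,
and they can only lower its sides. We end with a false active literal whose
sides are both smaller than $s$, a contradiction. \qed
\end{proof}

Together with Propositions~\ref{prop:mc} and~\ref{prop:term}, the theorem gives
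back the model completion of EUF, with an effective quantifier elimination.

\begin{example}
Let $\phi$ be $f(e_1,y_1)=e_2\wedge f(e_1,y_2)=y_3\wedge g(e_2)=y_4$. Apart
from trivial equations, saturation adds $e_2=y_3\con\{y_1=y_2\}$ and
$g(y_3)=y_4\con\{y_1=y_2\}$. The cover is thus $y_1=y_2\to g(y_3)=y_4$. Let
$\cM$ be a model of it.

If $y_1\neq y_2$ in $\cM$, both variables are fresh, and the three input
equations fill three different cells. If $y_1=y_2$ in $\cM$, only $e_1$ is
fresh, and $e_2$ takes the value of $y_3$. The first two equations now compete
for one cell and agree on its content. The third fills no cell, and holds
because $\cM$ satisfies the cover.
\end{example}

\section{Conclusions and Future Work}

The correctness of the Constrained Superposition Calculus does not depend on
the general theory of superposition. Over each model of the output, a saturated
set of flat literals already contains the function tables of the required
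extension. Termination follows from the depth bound~\eqref{eq:depth}.

Since the algorithm is unchanged, we claim no gain in complexity; algorithms
with single exponential bounds are given in~\cite{GGK}. Our construction leaves
all unused cells arbitrary. It would be interesting to know for which integrity
constraints on databases these cells can be filled so that the extension
satisfies the constraints as well.

\end{document}
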